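\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\F}{{\mathbb F}}
\newcommand{\SSS}{{\mathsf S}}
\newcommand{\AAA}{{\mathsf A}}

\begin{document}
\title[Reducibility over primitive subgroups]
{Representations of the alternating group over primitive subgroups: an elementary proof of reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev, Sin and Tiep showed that, for $n>m\geq 9$, no non-trivial representation of $\AAA_n$ is irreducible over a primitive subgroup isomorphic to $\AAA_m$. We give a short proof which works in every characteristic and does not use the classification of the irreducible modules of $\SSS_n$ or $\AAA_n$. The method also yields their theorem on classical groups in rank $3$ actions.
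\end{abstract}

\maketitle

\section{Introduction}

The Aschbacher--Scott program \cite{AS,A} aims to describe the maximal subgroups of finite groups, and with them the finite primitive permutation groups. For a classical group, the hard step is to decide whether an irreducible almost quasi-simple subgroup lies in a larger subgroup of the same kind. When the larger group is alternating, this leads to the question below. Here $\F$ is an algebraically closed field of characteristic $p\geq 0$.

\begin{Problem}\label{restr}
For which subgroups $X<\AAA_n$ and which non-trivial $\F\AAA_n$-modules $V$ is $\Res^{\AAA_n}_XV$ irreducible?
\end{Problem}

This problem and its analogue for $\SSS_n$ were solved by Saxl \cite{Saxl} for $p=0$, and by Brundan, Kleshchev and Sheth \cite{KS1,BK,KS2} for $p>3$. Characteristics $2$ and $3$ proved much harder. Our aim is a short proof of the following theorem of Kleshchev, Sin and Tiep \cite[Theorem 1.2]{KST}, which covers these characteristics as well.

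\begin{theorem}\label{main}
Let $n>m\geq 9$, and let $X\leq\AAA_n$ be primitive and isomorphic to $\AAA_m$. Then, for any $p\geq0$, every non-trivial $\F\AAA_n$-module is reducible over $X$.
\end{theorem}

The statement fails for $m=8$, since $\AAA_8$ is $2$-transitive on $15$ points. Our argument also gives the second theorem of the same paper \cite[Theorem 1.3]{KST}.

\begin{theorem}\label{r3-main}
Let $X$ be one of the simple groups $PSL_d(q)$, $PSU_d(q)$, $PSp_d(q)'$ with $d\geq4$, or $P\Omega^\epsilon_d(q)$ with $d\geq5$. Embed $X$ in $\AAA_n$ by its action on the $2$-subspaces of the natural module in the linear case, and on the singular $1$-subspaces in the other cases. Then every non-trivial $\F\AAA_n$-module is reducible over $X$.
\end{theorem}

The proof in \cite{KST} first shows that a counterexample $V$ extends to $\SSS_n$. This uses Benson's splitting criterion, the Mullineux involution and a dimension bound of Guralnick, Larsen and Tiep. For $p=2$ and $n$ even, a non-scalar $X$-endomorphism of $V$ is then found by means of modular branching, the submodule structure of the permutation modules on pairs and triples, first cohomology, and orbit counts done partly by computer. The remaining cases rest on \cite{KS1,KS2}. Kleshchev, Morotti and Tiep \cite{KMT1,KMT2,KMT3} have since treated Problem~\ref{restr} for general subgroups in characteristics $2$ and $3$. Their work again relies on modular branching, on the structure of permutation modules, and on the Benson and Mullineux descriptions of the modules which do not extend.

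We keep the two-step outline of \cite{KST}, but carry out both steps by direct calculation in the group algebra. The result is Theorem~\ref{reduction}: if $n\geq12$ and $X$ is primitive but not $2$-homogeneous, then every non-trivial $\F\AAA_n$-module of dimension less than $2^{\lfloor n/4\rfloor}$ is reducible over $X$. Its proof needs only Schur's lemma and the simplicity of the alternating groups. Theorem~\ref{main} then follows from two classical facts about permutation actions of $\AAA_m$, both of which are also needed in \cite{KST}. No value of $m$ requires separate treatment.

Several ingredients have precedents. Our \emph{width} of a module is a variant of the rank of Kleshchev, Larsen and Tiep \cite{KLT}, and Proposition~\ref{dim} is the counterpart of their bound \cite[Theorem C]{KLT}. We do not need their identification of rank with level. The construction of endomorphisms from explicit elements of $\F\SSS_n$ comes from \cite{KS1} and was developed in \cite[\S3]{BK}, \cite[\S3]{KST} and \cite[\S6]{KMT1}. In particular, Lemma~\ref{nonzero} is a version of \cite[Lemma 3.8]{KS1} and \cite[Corollary 6.4]{KMT1}. The parity argument in Lemma~\ref{graph} is familiar from the theory of two-graphs \cite{Seidel}. The main savings come from the direct extension argument of Proposition~\ref{ext}, and from using Lemma~\ref{graph} in place of the analysis of permutation modules.

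In \S2 we define the width and state the two classical facts. In \S3 we show that a module of large width has large dimension, while an irreducible module of small width extends to $\SSS_n$. The reduction theorem is proved in \S4, and \S5 completes the proof of Theorem~\ref{main}. Theorem~\ref{r3-main} is deduced in \S6.

\section{Preliminaries}

In \S\S2--4 we assume that $n\geq12$, and we put $\Omega:=\{1,\dots,n\}$. For $T\subseteq\Omega$, we regard $\Sym(T)$ and $\Alt(T)$ as subgroups of $\SSS_n$ fixing every point outside $T$. A subgroup of $\SSS_n$ is \emph{$2$-homogeneous} if it is transitive on the $2$-subsets of $\Omega$. A module is \emph{non-trivial} if the group acts non-trivially on it. Set
$$
\ell:=\begin{cases}3&\text{if }p=2,\\ 4&\text{if }p\neq2,\end{cases}
\qquad\qquad r:=\lfloor n/\ell\rfloor .
$$

For an $\ell$-subset $B\subseteq\Omega$, let $H_B\leq\Alt(B)$ be the normal subgroup of order $\ell$ in $\Sym(B)$. It is cyclic of order $3$ or a Klein four-group. In both cases $H_B$ has $\ell-1$ non-trivial characters $H_B\to\F^\times$, and $\Sym(B)$ permutes them transitively. If $|T|\geq5$, then $\Alt(T)$ is simple, so
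\begin{equation}\label{gen}
\Alt(T)=\langle H_B : B\subseteq T,\ |B|=\ell\rangle .
\end{equation}
The idempotent
$$
e_B:=1-\frac1\ell\sum_{h\in H_B}h\in\F\AAA_n
$$
annihilates exactly those vectors of a module which are fixed by $H_B$. It commutes with $\Sym(\Omega\setminus B)$.

The \emph{width} $k(V)$ of a non-zero $\F\AAA_n$-module $V$ is the largest $k\geq0$ for which there are pairwise disjoint $\ell$-subsets $B_1,\dots,B_k$ such that
\begin{equation}\label{width}
eV\neq0,\qquad\text{where } e:=e_{B_1}\cdots e_{B_k}.
\end{equation}
Thus $k(V)\leq r$, and by \eqref{gen} we have $k(V)>0$ precisely when $V$ is non-trivial. The width of an $\F\SSS_n$-module is that of its restriction to $\AAA_n$.

The following two facts are not used until \S5.

\begin{lemma}\label{classical}
Let $m\geq9$, and let $\AAA_m$ act transitively on $N>m$ points. Then:
\begin{enumerate}
\item[{\rm (i)}] $N\geq\binom m2$;
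\item[{\rm (ii)}] the action is not $2$-transitive.
\end{enumerate}
\end{lemma}

Part (i) is a special case of \cite[Theorem 5.2A]{DM}: for $m\geq9$, the only proper subgroups of $\AAA_m$ of index less than $\binom m2$ are the point stabilizers $\AAA_{m-1}$. Part (ii) goes back to Maillet \cite{Ma}; see also the table in \cite[\S5]{Cam}.

\section{Dimension and extension to $\SSS_n$}

\begin{proposition}\label{dim}
Let $V$ be a non-zero $\F\AAA_n$-module of width $k$. Then
\begin{equation}\label{count}
\dim V\geq\frac12(\ell-1)^k\binom rk .
\end{equation}
In particular, if $2k\geq r$ then $\dim V\geq2^{\lfloor n/4\rfloor}$.
\end{proposition}

\begin{proof}
Take $B_1,\dots,B_k$ and $e$ as in \eqref{width}, and extend the list to pairwise disjoint $\ell$-subsets $B_1,\dots,B_r$. The abelian group $E:=H_{B_1}\times\dots\times H_{B_r}$ preserves $eV$, so it has a common eigenvector $v\in eV$, say with character $\chi$. Since $ev=v$, the character $\chi$ is non-trivial on each of the first $k$ factors. It is trivial on the others, because $e_{B_j}ev=0$ for $j>k$ by the maximality of $k$.

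There are $(\ell-1)^k\binom rk$ characters of $E$ which are non-trivial on exactly $k$ factors. They form a single orbit under the subgroup $\SSS_\ell\wr\SSS_r$ of $\SSS_n$ which permutes $B_1,\dots,B_r$. Hence at least half of them are conjugate to $\chi$ under $(\SSS_\ell\wr\SSS_r)\cap\AAA_n$. Each of these has an eigenvector in $V$, and \eqref{count} follows.

If $2k\geq r$, then
$$
\binom rk=\prod_{i=1}^{r-k}\frac{k+i}{i}\geq2^{r-k}.
$$
For $\ell=3$ we obtain $\dim V\geq2^{r-1}$, which suffices as $n/3-1\geq n/4$. For $\ell=4$ we have $r\geq3$, so $k\geq2$ and $\dim V\geq\frac12\cdot3^k\cdot2^{r-k}\geq2^r$.
\end{proof}

\begin{proposition}\label{ext}
Let $V$ be an irreducible $\F\AAA_n$-module of width $k$. If $2k<r$, then $V$ extends to $\SSS_n$.
\end{proposition}

\begin{proof}
Take $B_1,\dots,B_k$ and $e$ as in \eqref{width}, and put $T:=\Omega\setminus(B_1\cup\dots\cup B_k)$. Then $\Sym(T)$ commutes with $e$. From $n\geq\ell(2k+1)$ we get $2|T|\geq n+\ell$. Hence $|T|\geq5$, and
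\begin{equation}\label{meet}
|T\cap gT|\geq2\qquad\text{for all }g\in\SSS_n.
\end{equation}
The maximality of $k$ gives $e_BeV=0$ for every $\ell$-subset $B\subseteq T$. By \eqref{gen}, $\Alt(T)$ acts trivially on $eV$.

Fix a transposition $\tau\in\Sym(T)$, and let
$$
W:=\Ind_{\AAA_n}^{\SSS_n}V=V\oplus\tau V.
$$
Since $\tau$ normalizes $\Alt(T)$, that group acts trivially on $eW=eV\oplus\tau eV$. Thus every transposition in $\Sym(T)$ acts on $eW$ as $\tau$ does. Choose $0\neq v\in eV$. Then $w:=v+\tau v$ is non-zero and is fixed by $\Sym(T)$.

Let $g\in\SSS_n$. By \eqref{meet} there is a transposition $\sigma\in\Sym(T\cap gT)$. It fixes $gw$, because it lies in $\Sym(gT)=g\Sym(T)g^{-1}$. As it also lies in $\Sym(T)$, we have
$$
(1-\tau)egw=(1-\sigma)egw=e(1-\sigma)gw=0.
$$
So $(1-\tau)e$ annihilates the non-zero submodule $U:=\F\SSS_nw$ of $W$. On the other hand, $(1-\tau)ev=v-\tau v\neq0$. Therefore $v\notin U$, and $U\cap V=0$ since $V$ is irreducible. The $\F\AAA_n$-module $W/V\cong\tau V$ is irreducible too, so $W=U\oplus V$. Thus the $\F\SSS_n$-module $W/U$ restricts to $V$.
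\end{proof}

\section{The reduction theorem}

In the next two lemmas we use the fact that one can pass from any $3$-subset of $\Omega$ to any other by changing one point at a time.

\begin{lemma}\label{graph}
Let $X\leq\SSS_n$ be primitive, and let $\Gamma$ be an $X$-invariant graph on $\Omega$ which is neither empty nor complete. Then there are distinct $a,b,c,d\in\Omega$ such that an odd number of the pairs $\{a,c\}$, $\{a,d\}$, $\{b,c\}$, $\{b,d\}$ are edges of $\Gamma$.
\end{lemma}

\begin{proof}
Suppose not. Then any two $3$-subsets $\{a,b,c\}$ and $\{a,b,d\}$ contain the same number of edges modulo $2$, and hence all $3$-subsets do. Replacing $\Gamma$ by its complement if necessary, we may assume that this number is even. Then no $3$-subset contains exactly one edge, so ``equal or non-adjacent'' is an $X$-invariant equivalence relation on $\Omega$. By primitivity it is equality or the universal relation. So $\Gamma$ is complete or empty, a contradiction.
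\end{proof}

For distinct $a,b,c,d\in\Omega$, define
$$
y_{abcd}:=(a,c)-(a,d)-(b,c)+(b,d)\in\F\SSS_n.
$$

\begin{lemma}\label{nonzero}
Let $V$ be a non-zero $\F\SSS_n$-module annihilated by some $y_{abcd}$. Then $k(V)=0$ or $k(V)=r$.
\end{lemma}

\begin{proof}
First let $p\neq2$. The elements $(a,c)+(b,d)$ and $(a,d)+(b,c)$ act in the same way on $V$, and hence so do their squares
$$
2+2(a,c)(b,d)\qquad\text{and}\qquad2+2(a,d)(b,c).
$$
Thus the simple group $\AAA_n$ is not faithful on $V$. So it acts trivially, and $k(V)=0$.

Now let $p=2$. For a $3$-subset $B$, let $t_B$ be the sum of the three transpositions in $\Sym(B)$. Then
$$
t_{\{a,b,c\}}-t_{\{a,b,d\}}=y_{abcd}
\qquad\text{and}\qquad
t_B^2=3\sum_{h\in H_B}h=1-e_B.
$$
All $\SSS_n$-conjugates of $y_{abcd}$ annihilate $V$, so by the first identity all the $t_B$ act in the same way on $V$. By the second, all the $e_B$ act as one and the same idempotent. If this idempotent is zero then $k(V)=0$, and otherwise $k(V)=r$.
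\end{proof}

\begin{theorem}\label{reduction}
Let $n\geq12$, and let $X\leq\AAA_n$ be primitive but not $2$-homogeneous. Suppose that a non-trivial $\F\AAA_n$-module $V$ is irreducible over $X$. Then $2k(V)\geq r$. Consequently,
$$
\dim V\geq2^{\lfloor n/4\rfloor}\qquad\text{and}\qquad|X|\geq4^{\lfloor n/4\rfloor}.
$$
\end{theorem}

\begin{proof}
Suppose that $2k(V)<r$. By Proposition~\ref{ext} we may regard $V$ as an $\F\SSS_n$-module. Let $\Gamma$ be an $X$-orbit on the $2$-subsets of $\Omega$, viewed as a graph. It is neither empty nor complete, so we can choose $a,b,c,d$ as in Lemma~\ref{graph}. The element
$$
\theta:=\sum_{\{i,j\}\in\Gamma}(i,j)\in\F\SSS_n
$$
commutes with $X$. By Schur's lemma it acts on $V$ as a scalar.

Consider the two commuting linear operators on $\F\SSS_n$ given by
$$
\partial(z):=z-(a,b)z(a,b),\qquad\partial'(z):=z-(c,d)z(c,d).
$$
Since $\theta$ acts as a scalar, $\partial\partial'(\theta)$ annihilates $V$. Now $\partial\partial'$ sends $(a,c)$ and $(b,d)$ to $y_{abcd}$, and sends $(a,d)$ and $(b,c)$ to $-y_{abcd}$. Every other transposition commutes with $(a,b)$ or with $(c,d)$, and so is sent to $0$. Hence $\partial\partial'(\theta)=\gamma\,y_{abcd}$, where
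$$
\gamma:=\bigl|\Gamma\cap\{\{a,c\},\{b,d\}\}\bigr|-\bigl|\Gamma\cap\{\{a,d\},\{b,c\}\}\bigr|.
$$
The integer $\gamma$ is odd by the choice of $a,b,c,d$, and $|\gamma|\leq2$. So $\gamma=\pm1$ and $y_{abcd}V=0$. As $0<k(V)<r$, this contradicts Lemma~\ref{nonzero}.

Thus $2k(V)\geq r$, and Proposition~\ref{dim} gives the bound on $\dim V$. Finally, the image of $X$ spans $\End_\F(V)$ by Burnside's theorem, so $|X|\geq(\dim V)^2$.
\end{proof}

\section{Primitive embeddings of $\AAA_m$ into $\AAA_n$}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{classical}, we have $n\geq\binom m2\geq36$, and $X$ is not $2$-transitive. An involution in $X$ interchanges some two points, so $X$ would be $2$-transitive if it were $2$-homogeneous. Hence Theorem~\ref{reduction} applies to $X$, and it suffices to check that
$$
\frac{m!}{2}<4^{\lfloor m(m-1)/8\rfloor}\qquad(m\geq9).
$$
For $m=9$ this reads $181440<262144$. On passing from $m$ to $m+1$, the left side is multiplied by $m+1$. The right side is multiplied by at least $4^j$, where $j:=\lfloor m/4\rfloor\geq2$. Since $4^j\geq4j+4\geq m+1$, the inequality follows by induction.
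\end{proof}

\section{Classical groups in rank 3 actions}

\begin{proof}[Proof of Theorem~\ref{r3-main}]
The actions in question are primitive of rank $3$ and degree $n\geq15$; see \cite{KaL,KL}. As $|X|$ is even, they are not $2$-homogeneous. By Theorem~\ref{reduction}, we are done whenever $|X|<4^{\lfloor n/4\rfloor}$.

The standard degree and order formulas give $n>q^D$ and $|X|<q^N$, with $D$ and $N$ as follows. In the last row, $\epsilon=\pm1$ for even $d$ and $\epsilon=0$ for odd $d$.
$$
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c}
X&n&D&N\\ \hline
PSL_d(q)&\frac{(q^d-1)(q^{d-1}-1)}{(q^2-1)(q-1)}&2d-4&d^2-1\\
PSU_d(q)&\frac{(q^d-(-1)^d)(q^{d-1}+(-1)^d)}{q^2-1}&2d-3&d^2-1\\
PSp_d(q)'&\frac{q^d-1}{q-1}&d-1&d(d+1)/2\\
P\Omega^\epsilon_d(q)&\frac{q^{d-1}-1}{q-1}+\epsilon q^{d/2-1}&d-2&d(d-1)/2
\end{array}
$$
In each row $D\geq3$ and $2N\leq(D+1)(D+2)$. So if
\begin{equation}\label{large}
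q^D\geq(D+1)(D+2)\log_2q+2,
\end{equation}
then $|X|<q^N\leq2^{(n-3)/2}\leq4^{\lfloor n/4\rfloor}$. The inequality \eqref{large} holds for $(q,D)=(2,6)$, $(3,4)$ and $(4,3)$, and it persists when $q$ or $D$ is increased. This leaves $q=2$ with $D\leq5$, and $q=D=3$. In these cases $(n,|X|)$ is one of
\begin{gather*}
(15,\,360),\quad(27,\,25920),\quad(35,\,20160),\\
(40,\,25920),\quad(45,\,25920),\quad(63,\,1451520).
\end{gather*}
The last four pairs satisfy $|X|<4^{\lfloor n/4\rfloor}$.

For $n=15$ and $n=27$ we have $X\cong\AAA_6$ and $X\cong PSU_4(2)$, respectively. The largest degrees of irreducible complex characters of these groups are $10$ and $81$ \cite{Atlas}, and these numbers also bound the dimensions of the irreducible $\F X$-modules. But a non-trivial $\F\AAA_n$-module $V$ which is irreducible over $X$ has $2k(V)\geq r$ by Theorem~\ref{reduction}. For either value of $\ell$, the bound \eqref{count} then gives $\dim V\geq14$ if $n=15$ and $\dim V\geq256$ if $n=27$. This contradiction completes the proof.
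\end{proof}

\end{document}
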